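# A short proof of the weak Palis conjecture for three-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Yang proved that every $C^1$ vector field on a closed 3-manifold can be $C^1$-approximated by Morse–Smale fields or by fields with a horseshoe. We give a short proof. We show directly that if singular cycles are dense in an open set of vector fields, then that set contains a field with a horseshoe. The argument uses the explicit return map of a single homoclinic loop and one application of the connecting lemma. The theorem then follows from the earlier trichotomy of Arroyo and Rodriguez Hertz.

## 1. Introduction

Let $M$ be a closed 3-manifold, orientable or not, and let $\mathcal X^1(M)$ be the space of $C^1$ vector fields with the $C^1$ topology. A *critical element* is a singularity or a periodic orbit. Let $\mathcal{MS}$ be the set of Morse–Smale fields. Let $\mathcal{HS}$ be the set of fields having a hyperbolic periodic orbit with a transverse homoclinic orbit or, equivalently, a horseshoe. Both sets are known to be open.

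**Theorem A** (Gan–Yang [GY]). *The set $\mathcal{MS}\cup\mathcal{HS}$ is open and dense in $\mathcal X^1(M)$.*

### Previous work

The corresponding conjecture of Palis for diffeomorphisms was proved by Pujals–Sambarino [PS] on surfaces, by Bonatti–Gan–Wen [BGW] in dimension three, and by Crovisier [C] in general. Xiao–Zheng [XZ] treated nonsingular flows. For three-dimensional flows, Arroyo and Rodriguez Hertz [AR] reduced the problem to fields with *singular cycles*. Singular cycles are the real difficulty, because unfolding one need not create a horseshoe.

Gan and Yang handled singularities by a long analysis of singular chain recurrence classes. It uses Liao's rescaled estimates and his shadowing and sifting lemmas, dominated splittings, the ergodic closing lemma, the connecting lemma for pseudo-orbits, and global systems of cross-sections.

Two stronger results have been proved since. Crovisier–Yang [CY] showed that every three-dimensional field is approximated by singular hyperbolic fields or by fields with a homoclinic tangency. Gan–Yang–Zheng [GYZ] showed, in any dimension, that nontrivial Lyapunov stable chain classes of generic fields away from tangencies are homoclinic classes. Both papers build on [GY]. The first adds a Mañé–Pujals–Sambarino theorem for singular flows, and the second adds central models, Gibbs states and Ledrappier–Young theory.

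### What is new

A *singular cycle* consists of hyperbolic critical elements $c_0,c_1,\dots,c_k=c_0$, where $k\ge1$ and $c_0$ is a singularity, together with a non-critical orbit in each $W^u(c_{i-1})\cap W^s(c_i)$. When $k=1$ the connecting orbit is called a *loop*. Our contribution is a direct proof of the following statement.

**Theorem B.** *Let $\mathcal U\subset\mathcal X^1(M)$ be a nonempty open set in which fields with a singular cycle are dense. Then $\mathcal U\cap\mathcal{HS}\ne\emptyset$.*

The idea is to unfold one loop and then *apply the density hypothesis again to the unfolded field*. In the main case, the unfolding creates a saddle periodic orbit $\gamma$ whose unstable manifold accumulates on the separatrix of the singularity. By density, the separatrix of an arbitrarily close field returns to the singularity. A local computation shows that it must pass near a point $p$, off the original loop, near which $W^s(\gamma)$ also passes. The connecting lemma at $p$ then gives $\gamma$ a homoclinic orbit.

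The proof uses no result of [GY], [CY] or [GYZ], and none of the tools of those papers listed above. It gives Theorem A in full. It does not give their finer results on chain classes. The creation of a periodic orbit from a loop, and the "cross form" used in Lemma 2, are classical ideas of Shilnikov [S1, SSTC]. We prove what we need of them.

## 2. Quoted results and the deduction of Theorem A

We quote three theorems, all at least ten years older than [GY]. The proof in [GY] also relies on [AR] and on the connecting lemma.

**Trichotomy** (Arroyo–Rodriguez Hertz [AR]). *Every $X\in\mathcal X^1(M)$ can be approximated by a field that is uniformly hyperbolic (Axiom A) without cycles, or has a homoclinic tangency of a hyperbolic periodic orbit, or has a singular cycle.*

**Shilnikov's theorem** [S2]. *Suppose a smooth field on $M$ has a loop at a singularity with eigenvalues $\lambda$ and $-\mu\pm i\omega$, where $0<\mu<\lambda$ and $\omega\ne0$. Then it has a horseshoe.*

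The third is Hayashi's connecting lemma [H, WX] in Wen's uniform form [W]; see also [STW].

**Connecting lemma.** *Let $\mathcal U$ be a neighbourhood of $Y\in\mathcal X^1(M)$, and let $p$ be neither singular nor periodic for $Y$. There is $T>0$ such that, for every neighbourhood $N$ of the orbit arc $\phi^Y_{[0,T]}(p)$, there are neighbourhoods $V\subset N$ of $p$ and $\mathcal V$ of $Y$ with the following property. Suppose that $Z\in\mathcal V$, that $a,b\notin N$, and that the forward $Z$-orbit of $a$ and the backward $Z$-orbit of $b$ both meet $V$. Then some $Z'\in\mathcal U$, equal to $Z$ outside $N$, has $b$ on the forward orbit of $a$.*

We also use textbook facts [PM, HPS, PSh]: the Kupka–Smale, Hartman–Grobman and $\Omega$-stability theorems, the inclination lemma, and the continuous dependence of compact parts of stable, strong stable and unstable manifolds on the field.

Finally, we use three elementary perturbations, each supported in a small flow box.

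- **(P1)** Suppose $X_n\to X$ and $a_n,b_n\to q$, where $q$ is the centre of a flow box of $X$. One can change $X_n$ in the box so that the orbit entering along the arc through $a_n$ leaves along the arc through $b_n$. The change tends to $0$ in $C^1$, and it is smooth if $X_n$ is. (Interpolate between the two arcs with a fixed cut-off function.)
- **(P2)** For a smooth field, the holonomy through a flow box can be composed, on a fixed neighbourhood of the central orbit, with any affine map close to the identity. The perturbation is smooth and tends to $0$ as the affine map tends to the identity.
- **(P3)** A homoclinic orbit of a hyperbolic periodic orbit can be made transverse by an arbitrarily small perturbation.

**Proof of Theorem A, given Theorem B.** Suppose that a nonempty open set $\mathcal U$ is disjoint from $\mathcal{MS}\cup\mathcal{HS}$. By (P3), no field in $\mathcal U$ has a homoclinic tangency.

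Suppose some field in $\mathcal U$ is Axiom A without cycles. It has no horseshoe, so its nonwandering set is a finite union of hyperbolic critical elements. By $\Omega$-stability the same holds for all nearby fields. A nearby Kupka–Smale field is then Morse–Smale, which is impossible.

By the trichotomy, fields with a singular cycle are dense in $\mathcal U$. This contradicts Theorem B. ∎

## 3. Reduction to one kind of loop

Call a loop *linear* if the field is $C^\infty$ and is linear in a smooth chart around the singularity of the loop.

**Lemma 1.** *A field with a singular cycle is a limit of fields with a linear loop.*

*Proof.* After shortening the cycle, we may assume that $c_0,\dots,c_{k-1}$ are distinct. Choose a point $q_i$ on the orbit from $c_{i-1}$ to $c_i$. Choose disjoint flow boxes centred at the $q_i$, each meeting the cycle only in its central arc.

For $0<i<k$, apply the Hartman–Grobman theorem at $c_i$ (to the Poincaré map, if $c_i$ is periodic). It gives orbit segments that start arbitrarily near $q_i$, follow the cycle past $c_i$, and end arbitrarily near $q_{i+1}$. These segments meet the boxes only at their ends. Joining them by (P1) gives an arbitrarily close field $X$ with a loop at $c_0$.

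Now take smooth fields $X_n\to X$ that are linear near $c_0$ in a fixed chart. To obtain them, replace $X$ by its linear part on shrinking balls using a cut-off, and smooth it elsewhere. Fix a point $q$ of the loop. Compact parts of the stable and unstable manifolds of $c_0$ for $X_n$ converge to those for $X$, so (P1) at $q$ restores the loop. ∎

For the rest of the paper, let $\mathcal U$ be as in Theorem B, and assume for a contradiction that $\mathcal U\cap\mathcal{HS}=\emptyset$. By (P3),

$$\text{no hyperbolic periodic orbit of a field in }\mathcal U\text{ has a homoclinic orbit.}\tag{1}$$

We may replace $\mathcal U$ by any nonempty open subset. So we may assume that $\mathcal U$ is a small ball on which the singularities are finite in number, hyperbolic, and vary continuously. We may also assume that each singularity has simple eigenvalues, no two of whose real parts sum to zero.

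We will use the following observation twice: *if a finite union of sets is dense in $\mathcal U$, then one of them is dense in a smaller ball.*

A loop is one of the two branches of the one-dimensional invariant manifold of a saddle singularity, and there are finitely many such branches. Apply Lemma 1 and the observation, and reverse time if necessary. We obtain a singularity $\sigma_Z$ with $\dim W^u(\sigma_Z)=1$ and a branch $\Gamma_Z$ of $W^u(\sigma_Z)\setminus\{\sigma_Z\}$, both continued over $Z\in\mathcal U$, such that

$$\mathcal L=\{Z\in\mathcal U:\ \Gamma_Z\text{ is a linear loop}\}\quad\text{is dense in }\mathcal U.$$

Write the real parts of the eigenvalues of $\sigma_Z$ as $\lambda,-\alpha\lambda,-\beta\lambda$, with $\lambda>0$ and $0<\alpha\le\beta$. One of the following three cases holds throughout $\mathcal U$.

**Case I: $\alpha>1$.** Take $Y\in\mathcal L$. Choose coordinates $(x,w)\in\mathbb R\times\mathbb R^2$ in which $Y$ is linear near the cylinder $\{|x|\le1,\ |w|\le1\}$, with
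$$\dot x=\lambda x,\qquad \langle\dot w,w\rangle\le-\alpha\lambda|w|^2,$$
and in which $\Gamma_Y$ leaves the cylinder at $(1,0)$. An orbit entering through the side $\{|w|=1\}$ with $x>0$ reaches the face $\{x=1\}$ with $|w|\le x^\alpha$.

The holonomy along $\Gamma_Y$ maps a neighbourhood of $(1,0)$ in that face to the side, and sends $(1,0)$ to a point with $x=0$. Use (P2), outside the cylinder, to add a small $t>0$ to the $x$-coordinate of this holonomy. Points of the disc
$$\Delta=\{x=1,\ |w|\le(3t)^\alpha\}$$
now reach the side with $x=t+O(t^\alpha)\in(0,2t)$. Hence they return to the interior of $\Delta$.

For every field $Z$ near the perturbed one, $\Delta$ still returns into its own interior, and $\Gamma_Z$ still meets $\Delta$. Thus $\Gamma_Z$ meets $\Delta$ at arbitrarily large times and is not a loop. This contradicts the density of $\mathcal L$.

**Case II: $\alpha<1$ and the stable eigenvalues are not real.** Shilnikov's theorem gives $\mathcal L\subset\mathcal{HS}$, a contradiction.

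**Case III: $\alpha<1$ and the eigenvalues are real, so that $\alpha<\beta$.** This is the Lorenz-like case, treated in the next section.

## 4. The Lorenz-like case

### 4.1. Unfolding a loop

The strong stable curve $W^{ss}(\sigma_Z)$ divides the immersed plane $W^s(\sigma_Z)$ into two closed invariant half-planes $W^+(Z)$ and $W^-(Z)$. Label them so that their local parts depend continuously on $Z$. By the observation in Section 3, after shrinking $\mathcal U$ and possibly exchanging the labels,

$$\mathcal L^+=\{Z\in\mathcal L:\ \Gamma_Z\subset W^+(Z)\}\quad\text{is dense in }\mathcal U.\tag{2}$$

Fix $Y\in\mathcal L^+$, and write $\sigma=\sigma_Y$, $\Gamma=\Gamma_Y$ and $\overline\Gamma=\Gamma\cup\{\sigma\}$. Using (P1) to redirect $\Gamma$ into the interior of $W^+(Y)$, we may assume that $\Gamma\not\subset W^{ss}(\sigma)$.

Choose coordinates in which
$$Y(x,y,z)=\lambda\,(x,-\beta y,-\alpha z)$$
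near the cube $Q=[-1,1]^3$, the loop leaves $Q$ at $(1,0,0)$, and the local part of $W^+(Y)$ is
$$D=Q\cap\{x=0,\ z\ge0\}.$$
The loop returns to $\sigma$ tangent to the positive $z$-axis. After rescaling the coordinates, we may assume that it re-enters $Q$ just once, at a point
$$e=(0,y_*,1),\qquad |y_*|<1 .$$
In particular $\overline\Gamma\cap D\cap\partial Q=\{e\}$.

Let $E$ be the face $\{x=1\}$ of $Q$, with coordinates $(y,z)$. Let $S$ be the face $\{z=1\}$, with coordinates $(x,y)$. The holonomy along $\Gamma$ is a diffeomorphism $G=(G_1,G_2)$ from a neighbourhood of $0$ in $E$ onto a neighbourhood of $e$ in $S$. Composing it with a small rotation about $e$, by (P2), we may assume that
$$\kappa:=\partial_zG_1(0)\ne0 .$$
The sign of $\kappa$ will play no role. The field $Y$ is now fixed.

For small $t>0$ put
$$v_t=(t,y_*)-G(y_*t^\beta,t^\alpha).$$
Then $v_t\to0$ as $t\to0$. By (P2) there are fields $Y_t\in\mathcal U$, equal to $Y$ on $Q$ and converging to $Y$, whose holonomy is $G+v_t$ on a fixed neighbourhood of $0$ in $E$.

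The orbit of a point $(x,y,z)\in Q$ with $x>0$ leaves $Q$ through $E$ at $(yx^\beta,zx^\alpha)$. If $x$ is small, its $Y_t$-orbit then reaches $S$ at
$$F_t(x,y,z)=G(yx^\beta,zx^\alpha)+v_t=:(\bar x,\bar y).$$
Since $\alpha<1$ and $\alpha<\beta$, the first coordinate of $v_t$ is $-\kappa t^\alpha+o(t^\alpha)$. Therefore

$$\bar x=\kappa\,(zx^\alpha-t^\alpha)+o(x^\alpha+t^\alpha),\qquad \bar y=y_*+o(1)\tag{3}$$

as $x,t\to0$, uniformly in $|y|,|z|\le1$.

By the choice of $v_t$, the return map $P_t(x,y)=F_t(x,y,1)$ fixes the point $(t,y_*)$. Let $\gamma_t$ be the corresponding periodic orbit of $Y_t$. It converges to $\overline\Gamma$ in the Hausdorff metric as $t\to0$. Define two strips in $S$:
$$R_t=[t/2,\,2t]\times[-1,1]\ \subset\ B_t=[-2t,\,2t]\times[-1,1].$$

**Lemma 2.** *For small $t$, the orbit $\gamma_t$ is a hyperbolic saddle, and the following hold for $Y_t$.*

- *(a) $W^u(\gamma_t)$ has a transverse intersection with $W^s(\sigma)$.*
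- *(b) A point of $B_t$ with an infinite sequence of successive $P_t$-preimages in $R_t$ lies in $W^u(\gamma_t)$.*
- *(c) For every $p\in D$, the distance from $p$ to $W^s(\gamma_t)$ tends to $0$ as $t\to0$.*

*Proof.* Write $P_t=(f,g)$. On $R_t$, differentiation gives
$$f_x=\alpha x^{\alpha-1}(\kappa+o(1)),\qquad g_x=O(t^{\alpha-1}),\qquad f_y,\ g_y=O(t^\beta).$$
The trace of $DP_t$ tends to infinity in modulus, and the determinant divided by the trace tends to $0$. So $\gamma_t$ is a hyperbolic saddle.

By (3), $f(ct,y)=\kappa t^\alpha(c^\alpha-1+o(1))$ for $c=\frac12$ and $c=2$. These two values lie on opposite sides of $[-2t,2t]$. Hence, for each $(\bar x,y)\in B_t$, there is a unique $x\in[t/2,2t]$ with $f(x,y)=\bar x$. This defines the *cross form* of $P_t$:
$$H:B_t\to R_t,\qquad H(\bar x,y)=(x,\,g(x,y)).$$
Its derivative is
$$DH=\begin{pmatrix}1/f_x&-f_y/f_x\\ g_x/f_x&g_y-g_xf_y/f_x\end{pmatrix}
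=\begin{pmatrix}O(t^{1-\alpha})&O(t^{1+\beta-\alpha})\\ O(1)&O(t^\beta)\end{pmatrix}.$$
In the norm $\|(x,y)\|=\max(|x|/t,|y|)$ we get $\|DH\|=O(t^{1-\alpha}+t^{\beta-\alpha})$. This is at most $\frac14$ for small $t$.

For points of $B_t$, the condition "$(x_k,y_k)\in R_t$ and $P_t(x_k,y_k)=(x_{k+1},y_{k+1})$" is equivalent to
$$(x_k,y_{k+1})=H(x_{k+1},y_k).\tag{4}$$
Consider sequences in $B_t$ indexed either by $k\ge0$, with $y_0$ prescribed, or by $k\le0$, with $x_0$ prescribed. In both cases (4) is the fixed point equation of a $\frac14$-contraction in the supremum norm. It therefore has a unique solution, which is a $C^1$ function of the prescribed coordinate. The contraction preserves the closed condition
$$\|(x_k,y_k)-(t,y_*)\|\le3\cdot2^{-|k|}\quad\text{for all }k,$$
so the solution converges to $(t,y_*)$. This proves (b). It also shows that

- $W^u(\gamma_t)$ contains a $C^1$ graph $y=h^u(x)$ over $|x|\le2t$;
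- $W^s(\gamma_t)$ contains a $C^1$ graph $x=h^s(y)$ over $|y|\le1$, lying in $R_t$.

The first graph crosses the segment $S\cap\{x=0\}\subset W^s(\sigma)$ transversally. This proves (a).

For (c), it suffices by density in $D$ to treat $p=(0,y,z)$ with $z>0$. The segment
$$I_t=\{(c\,t\,z^{-1/\alpha},\,y,\,z):\ \tfrac12\le c\le2\}$$
converges to $p$. By (3), $F_t(I_t)$ is a path in $S$ along which $\bar x=\kappa t^\alpha(c^\alpha-1+o(1))$. Its endpoints lie on opposite sides of $B_t$, so it meets the graph of $h^s$. Hence $I_t$ meets $W^s(\gamma_t)$. ∎

### 4.2. Using density again

Fix a small $t$. By (2) there are fields $Z_{t,k}\in\mathcal L^+$ with $Z_{t,k}\to Y_t$ as $k\to\infty$. Passing to a subsequence, we may assume that the closures of their loops $\Gamma_{Z_{t,k}}$ converge in the Hausdorff metric. The limit $\Lambda_t$ is compact and $Y_t$-invariant. It has two further properties.

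**(i) $\Lambda_t$ meets $D\cap\partial Q$.**

Indeed, the last point of $\Gamma_{Z_{t,k}}$ on $\partial Q$ belongs to the local part of $W^+(Z_{t,k})$, and these local parts converge to $D$.

**(ii) If $\gamma_t\subset\Lambda_t$, then $\Lambda_t$ meets $W^s(\gamma_t)\setminus\gamma_t$.**

Take a compact neighbourhood $K$ of $\gamma_t$, not containing $\sigma$, so small that every forward $Y_t$-orbit staying in $K$ lies in $W^s(\gamma_t)$. The loops start outside $K$, and they contain points converging to $\gamma_t$ as $k\to\infty$. Let $r_k\in\partial K$ be the last entrance into $K$ before such a point. The time from $r_k$ to that point tends to infinity, because $\gamma_t$ is invariant and disjoint from $\partial K$. So any limit point of $(r_k)$ lies in $\Lambda_t\cap\partial K$ and has its forward orbit in $K$. This proves (ii).

The next lemma is the key step. It says that the new loops cannot approach $D$ only along the old loop.

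**Lemma 3.** *There are $t_n\to0$ and $p_n\in\Lambda_{t_n}$ such that $p_n$ converges to a point $p\in D\cap\partial Q$ with $p\ne e$.*

*Proof.* Suppose not. Then the following holds.

> $(*)$ If $t_n\to0$ and points $p_n\in\Lambda_{t_n}$ converge to a point of $D\cap\partial Q$, then that point is $e$.

Put $A_t=\Lambda_t\cap B_t$. By $(*)$, the points given by (i) tend to $e$ as $t\to0$. For small $t$ they therefore lie in $S\cap\{x=0\}$, so $A_t\ne\emptyset$.

We claim that
$$A_t\subset P_t(A_t\cap R_t)\quad\text{for all small }t.\tag{5}$$
It suffices to take any sequence $t\to0$ and any points $q_t\in A_t$, and to show that eventually $q_t\in P_t(A_t\cap R_t)$.

By $(*)$ we have $q_t\to e$. Hence $q_t=G(w_t)+v_t$ for some $w_t\in E$ with $w_t\to0$. Moreover $w_t\ne0$, because the first coordinate of $G(0)+v_t$ is $-\kappa t^\alpha+o(t^\alpha)$, which lies outside $[-2t,2t]$.

Write $w_t=(y',z')$ and follow its orbit backwards through $Q$. It leaves $Q$ at a point
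$$u_t=(x,y,z)\in\Lambda_t\cap\partial Q,\qquad 0<x=\max\big(|y'|^{1/\beta},|z'|^{1/\alpha}\big)\to0,$$
and $F_t(u_t)=q_t$. The first coordinate of $q_t$ is $O(t)=o(t^\alpha)$. Dividing (3) by $\kappa x^\alpha$ therefore gives
$$z-(t/x)^\alpha=o\big(1+(t/x)^\alpha\big).$$
Since $|z|\le1$, the ratio $t/x$ is bounded, and so
$$z=(t/x)^\alpha+o(1).\tag{6}$$

In particular every limit point of $(u_t)$ has $x=0$ and $z\ge0$, and so lies in $D\cap\partial Q$. By $(*)$, $u_t\to e$. Thus eventually $u_t\in S$, that is, $z=1$. Now (6) gives $x/t\to1$. Hence eventually $u_t\in A_t\cap R_t$ and $P_t(u_t)=q_t$. This proves (5).

Fix a small $t$. By (5) and Lemma 2(b),
$$\emptyset\ne A_t\subset W^u(\gamma_t).$$
Since $\Lambda_t$ is closed and invariant, it contains $\gamma_t$. By (ii), it also contains an orbit in $W^s(\gamma_t)\setminus\gamma_t$. That orbit crosses $S$ arbitrarily near $(t,y_*)$, which is an interior point of $B_t$. So it meets $A_t\subset W^u(\gamma_t)$, and it is a homoclinic orbit of $\gamma_t$. This contradicts (1). ∎

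### 4.3. End of the proof of Theorem B

Take $t_n$, $p_n$ and $p$ from Lemma 3. For each $n$, set $Z_n=Z_{t_n,k}$, and let $\gamma_n'$ be the continuation of $\gamma_{t_n}$ for $Z_n$. Choose $k=k(n)$ so large that:

1. $Z_n$ is $\frac1n$-close to $Y_{t_n}$, and $\gamma_n'$ is $\frac1n$-close to $\gamma_{t_n}$;
2. $\Gamma_{Z_n}$ passes within $\frac1n$ of $p_n$;
3. $W^u(\gamma_n')$ has a transverse intersection with $W^s(\sigma_{Z_n})$;
4. $d(p,W^s(\gamma_n'))\le d(p,W^s(\gamma_{t_n}))+\frac1n$.

This is possible by the definition of $\Lambda_{t_n}$, by Lemma 2(a), and by the continuity of invariant manifolds at the fixed field $Y_{t_n}$.

By item 1, $Z_n\to Y$ and $\gamma_n'\to\overline\Gamma$. By item 3 and the inclination lemma, the closure of $W^u(\gamma_n')$ contains $W^u(\sigma_{Z_n})$, and hence contains $\Gamma_{Z_n}$. Items 2 and 4, with Lemma 2(c), now give
$$d(p,W^u(\gamma_n'))\to0,\qquad d(p,W^s(\gamma_n'))\to0.\tag{7}$$

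The point $p$ lies in $W^s(\sigma)\setminus\overline\Gamma$ for the field $Y$. So it is neither singular nor periodic, and its $Y$-orbit is disjoint from $\overline\Gamma$. Apply the connecting lemma to $Y$, $\mathcal U$ and $p$. Choose for $N$ a compact neighbourhood of $\phi^Y_{[0,T]}(p)$ disjoint from $\overline\Gamma$, and let $V$ and $\mathcal V$ be the resulting neighbourhoods.

For large $n$ we have $Z_n\in\mathcal V$ and $\gamma_n'\cap N=\emptyset$. By (7), both $W^u(\gamma_n')$ and $W^s(\gamma_n')$ meet $V$. Moving along orbits of $Z_n$ towards $\gamma_n'$, we find

- a point $a\in W^u(\gamma_n')\setminus\gamma_n'$ whose forward orbit meets $V$ and whose backward orbit, including $a$, avoids $N$;
- a point $b\in W^s(\gamma_n')\setminus\gamma_n'$ whose backward orbit meets $V$ and whose forward orbit, including $b$, avoids $N$.

The connecting lemma gives $Z'\in\mathcal U$, equal to $Z_n$ outside $N$, for which $b$ is on the forward orbit of $a$. The hyperbolic orbit $\gamma_n'$, the backward orbit of $a$ and the forward orbit of $b$ are unchanged. So the $Z'$-orbit of $a$ is homoclinic to $\gamma_n'$, contradicting (1).

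All three cases are impossible. This proves Theorem B, and with it Theorem A. ∎
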